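\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rk}{rk}
\newcommand{\G}{\mathcal{G}}
\newcommand{\qi}[1]{\langle #1\rangle}

\title{How many graphs the Tutte polynomial and the $\mathcal{G}$-invariant determine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C31, 05B35, 05C80}

\begin{document}

\begin{abstract}
Bollob\'as, Pebody, and Riordan conjectured that almost all graphs are determined by their Tutte polynomials. We show that the number of such graphs has the growth rate that their conjecture predicts: there are $2^{(1-o(1))\binom n2}$ of them on $n$ vertices. This follows from an embedding theorem. For large $n$, every simple graph with at most $n-n^{11/12}$ vertices is an induced subgraph of an $n$-vertex simple graph that is determined by its Tutte polynomial. We also prove the full analogue of the conjecture for Derksen's $\G$-invariant: for almost all graphs, the $\G$-invariant determines the cycle matroid among all matroids.
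\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the distinguishing power of three invariants, each of which refines the one before it:
\begin{enumerate}
\item[(1)] the Tutte polynomial,
\item[(2)] Derksen's $\G$-invariant \cite{Derksen}, and
\item[(3)] Eberhardt's configuration \cite{Eberhardt}.
\end{enumerate}
Bonin and Long \cite{BL} used free $m$-cones to produce matroids that (3) distinguishes and (2) does not. They later showed that even (3) can miss large differences in connectivity \cite{BL2}. Such constructions show what the invariants can fail to see, but not how often they fail. We study how many graphs the invariants determine.

The \emph{Tutte polynomial} of a matroid $M$ on $E$ is
$$T(M;x,y)=\sum_{A\subseteq E}(x-1)^{\rk(E)-\rk(A)}(y-1)^{|A|-\rk(A)},$$
and that of a graph $G$ is the Tutte polynomial of its cycle matroid $M(G)$. A graph $G$ with no isolated vertices is \emph{$T$-unique} if every graph with no isolated vertices and the same Tutte polynomial is isomorphic to $G$. The central problem about this notion is the conjecture of Bollob\'as, Pebody, and Riordan \cite{BPR} that almost all graphs are $T$-unique.

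The graphs known to be $T$-unique are highly structured. De Mier and Noy \cite{MN} treated wheels, ladders, hypercubes, and complete multipartite graphs, among others; the last family has $e^{\Theta(\sqrt n)}$ members on $n$ vertices. Bonin and de Mier \cite{BM} found exponentially large families of matroids that are determined by their Tutte polynomials. See \cite{survey} for a survey. We know of no earlier lower bound of the form $2^{cn^2}$, with $c>0$, on the number of $T$-unique simple graphs on $n$ vertices. For the parallel problem about spectra, see Koval and Kwan \cite{KK}, who showed that exponentially many graphs are determined by their spectrum, and Xiang \cite{Xiang}, who showed that almost all graphs are determined by their generalized spectrum.

Our main result, Theorem \ref{thm:main}, is that for large $n$, every simple graph with at most $n-n^{11/12}$ vertices is an induced subgraph of a $T$-unique simple graph with $n$ vertices. So a $T$-unique graph can be arbitrary on all but a vanishing fraction of its vertices. It follows that there are at least
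$$2^{\binom n2-2n^{23/12}}$$
pairwise nonisomorphic $T$-unique simple graphs on $n$ vertices. The leading term of this exponent is best possible. The bound does not prove the conjecture itself, which asks for a proportion tending to $1$.

For the $\G$-invariant, which is the universal valuative invariant of matroids \cite{DF}, we do obtain a proportion tending to $1$. Theorem \ref{thm:G} says that for almost all graphs $G$, every matroid with the same $\G$-invariant as $M(G)$ is isomorphic to $M(G)$. By contrast, the $\G$-invariant of a sparse paving matroid records only its size, rank, and number of bases \cite{FK}.

Section \ref{sec:background} collects the results that we quote. In Section \ref{sec:construction}, we define the marked extension of a graph, which is a subdivision of a graph whose edges have three colors. In Section \ref{sec:cuts}, we show that the Tutte polynomial of the subdivision counts the small cuts of the colored graph by their numbers of edges of each color. In Section \ref{sec:reconstruct}, we show that these counts determine the colored graph. Section \ref{sec:G} treats the $\G$-invariant.

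Matroid terminology follows Oxley \cite{Oxley}. We write $[n]$ for $\{1,2,\ldots,n\}$ and $\qi{\ell}$ for the polynomial $1+x+\cdots+x^{\ell-1}$.

\section{Background}\label{sec:background}

Graphs may have loops and multiple edges unless they are called simple. A property holds for \emph{almost all} graphs if the proportion of simple graphs on $[n]$ that have it tends to $1$. A \emph{cut} is an unordered partition of the vertex set into two nonempty \emph{sides}. Its edges are those that join the two sides, and its \emph{size} is their number. The \emph{star} of a vertex $v$ is the cut with $\{v\}$ as a side.

The Tutte polynomial of $M$ gives the number of subsets of each size and rank. So it determines the size and rank of $M$, whether $M$ is simple, and, if so, the number of $3$-element circuits. It also determines whether $M$ is connected, and it determines $T(M^*;x,y)$; see \cite{BO}. If $M$ has no coloops and its series classes have sizes $\ell_1,\ell_2,\ldots$, then $M^*$ has $\sum_i\binom{\ell_i}{j}$ subsets of size $j\geq1$ and rank $1$. Hence the Tutte polynomial determines the multiset of sizes of series classes.

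Suppose that a graph is the union of two edge-disjoint subgraphs that share exactly two vertices, $u$ and $v$. A \emph{twist} reattaches one of the subgraphs with $u$ and $v$ interchanged. Whitney's $2$-isomorphism theorem \cite[Section 5.3]{Oxley} says that two loopless $2$-connected graphs with isomorphic cycle matroids are related, up to isomorphism, by a sequence of twists. We also use the theorem of Nash-Williams \cite{NW} and Tutte \cite{Tutte} that a $2\lambda$-edge-connected graph has $\lambda$ edge-disjoint spanning trees, and the following fact about degree sequences.

\begin{lemma}\label{lem:EG}
Let $\lambda$ be a positive integer. Any sequence of $8\lambda$ integers in the interval $[2\lambda,4\lambda]$ with even sum is the degree sequence of a simple graph.
\end{lemma}

\begin{proof}
By the Erd\H{o}s--Gallai theorem \cite{EG}, it suffices to check that
$$4\lambda j\leq j(j-1)+(8\lambda-j)\min\{j,2\lambda\}$$
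for $j\in[8\lambda]$. If $j\leq2\lambda$, the right side is $j(8\lambda-1)$. Otherwise the right side minus the left is $j^2-(6\lambda+1)j+16\lambda^2$, which has negative discriminant.
\end{proof}

The \emph{$\G$-invariant} $\G(M)$ records, for each $0,1$-sequence, the number of orderings of the ground set of $M$ along which the rank increases according to that sequence. It determines the Tutte polynomial \cite{Derksen}. The \emph{configuration} of a matroid with no coloops is its abstract lattice of cyclic flats, labeled by sizes and ranks. It determines the $\G$-invariant \cite{BK}. We use the following result of Bonin and Kung \cite[Section 5]{BK}.

\begin{theorem}\label{thm:BK}
For all $i\leq j$, the invariant $\G(M)$ determines the number of chains $F_i\subset F_{i+1}\subset\cdots\subset F_j$ of flats of $M$ that have ranks $i,i+1,\ldots,j$ and any prescribed sizes.
\end{theorem}

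The last result that we quote is from Bollob\'as \cite[Chapter 3]{Bollobas}; the assertion about gaps is a special case of Theorem 3.15 there.

\begin{theorem}\label{thm:degrees}
For almost all graphs on $n$ vertices, the degrees $d_1\geq\cdots\geq d_n$ have the following properties. Both $d_1-n/2$ and $n/2-d_n$ are $(1+o(1))\sqrt{(n\log n)/2}$, and $d_i-d_{i+1}\geq n^{1/3}$ for all $i\leq\lceil5\log_2n\rceil$.
\end{theorem}

\section{The Marked Extension}\label{sec:construction}

In Sections \ref{sec:construction}--\ref{sec:reconstruct}, $n$ is a sufficiently large integer and $G$ is a simple graph with at most $n-n^{11/12}$ vertices. All estimates are uniform in $G$.

We will embed $G$ in a graph $K$ with black, red, and blue edges. The graph $K$ has $O(\log n)$ special vertices called hubs, and the numbers of red and blue edges in a cut reveal which hubs are on each side. Each pair of vertices of $G$ is marked by the sum of their degrees and by their adjacencies to the hubs. We then replace the red and blue edges by paths.

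We first fix the parameters. Let $\nu$ be the least odd integer with $2^\nu\geq n$, and set
\begin{gather*}
\lambda=\lfloor n^{11/12}/10\rfloor,\qquad k=\lceil n^{0.09}\rceil,\qquad t=6k,\qquad a=2k+2,\\
p=\lfloor0.9\log_3n\rfloor,\qquad r=2\nu-p,\qquad s=8r+6,\qquad B=(r+4)n.
\end{gather*}
Since $r=O(\log n)$, $1/12<0.09$, and $0.91<11/12$, we have
\begin{equation}\label{eq:params}
B+n\leq k\lambda,\qquad 3^{p+1}s\leq2\lambda,\qquad 2rk+k^2\leq\lambda,\qquad 2s\leq\lambda.
\end{equation}
Let $r_1=\lfloor r/2\rfloor$ and $r_2=\lceil r/2\rceil$. From $2^\nu<4n$ and $\log_32>0.63$, we get $2^{r_2}=O(n^{0.72})$. Let $b$ be $\lceil n^{0.19}\rceil$ or $\lceil n^{0.19}\rceil+1$, and set
$$N=n-(a-1)(t2^{r_1}-1)-(b-1)(2^{r_2}-1)=n-O(n^{0.91}).$$
Since $2^{r_2}-1$ is odd, we can and do choose $b$ so that $N-r-t$ is odd.

A \emph{colored graph} is a connected loopless graph whose edges are black, red, or blue, and whose black edges form a simple graph. In a colored graph, $d(v)$ is the number of black edges at $v$, which we call the \emph{degree} of $v$. A vertex is \emph{universal} if it is joined to every other vertex by a black edge. For a colored graph $J$, let $\widetilde J$ be the uncolored graph obtained by replacing each red edge by a path of length $a$ and each blue edge by a path of length $b$.

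The colored graph $K$ has $N$ vertices. They form three disjoint sets: a set $W$ of size $t$, a set $R=\{h_1,\ldots,h_r\}$ of \emph{hubs}, and a set $V$ of size $N-r-t$ that contains $V(G)$. For $v\in V$, let $\sigma(v)$ be the set of hubs adjacent to $v$. The next lemma supplies the black edges. Its proof uses the vectors $(\alpha,\alpha^3)$, familiar from double-error-correcting codes and from Lindstr\"om \cite{Lindstrom}.

\begin{lemma}\label{lem:black}
There is a simple graph on $V\cup R\cup W$, with $G$ as an induced subgraph, in which
\begin{itemize}
\item[\emph{(K1)}] each vertex of $W$ is universal, and every vertex has degree at least $2\lambda$,
\item[\emph{(K2)}] each hub has degree between $0.44n$ and $0.56n$,
\item[\emph{(K3)}] $d(v)\equiv s\pmod{3s}$ for all $v\in V$, and
\item[\emph{(K4)}] each $2$-element subset $\{u,v\}$ of $V$ is determined by the sum $d(u)+d(v)$ together with the symmetric difference $\sigma(u)\triangle\sigma(v)$.
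\end{itemize}
\end{lemma}

\begin{proof}
Fix a basis of $\mathrm{GF}(2^\nu)$ over $\mathrm{GF}(2)$. Given an injection $v\mapsto\alpha_v$ from $V$ to $\mathrm{GF}(2^\nu)$, write $(\alpha_v,\alpha_v^3)$ as a $0,1$-vector of length $2\nu=p+r$. Let $\eta(v)$ be the integer whose base-$3$ digits are the first $p$ entries. Let $\sigma(v)$ be the subset of $R$ whose indicator vector consists of the last $r$ entries.

Cubing permutes the field because $\nu$ is odd, so each entry of $(\alpha,\alpha^3)$ is $1$ for exactly half of all $\alpha$. By Chebyshev's inequality, applied to a random injection, we can choose the injection so that each hub is in between $0.45|V|$ and $0.55|V|$ of the sets $\sigma(v)$. If $\sum_v|\sigma(v)|$ is odd, replace every $\sigma(v)$ by $\sigma(v)\triangle\{h_1\}$. This preserves the bounds and all symmetric differences. Since $|V|$ is odd, it makes the sum even.

Start with the edges of $G$, make each vertex of $W$ universal, and join each $v\in V$ to the hubs in $\sigma(v)$. Then (K2) holds. We now add edges within $V$ so that
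\begin{equation}\label{eq:congruence}
d(v)\equiv s+3s\,\eta(v)\pmod{3^{p+1}s}\qquad\text{for all }v\in V.
\end{equation}
Choose $P\subseteq V-V(G)$ with $|P|=8\lambda$, which is possible since $|V|=n-O(n^{0.91})$. By (\ref{eq:params}), for each $v\in V$ there is an integer $f(v)\in[2\lambda,4\lambda]$ such that adding $f(v)$ edges at $v$ achieves (\ref{eq:congruence}). Join each $v\in V-P$ to any $f(v)$ vertices of $P$. The intended final degrees have an even sum over each of $V$, $R$, and $W$, and the present degrees have an even total. So $\sum_{v\in P}f(v)$ is even, and Lemma \ref{lem:EG} gives a simple graph on $P$ with degrees $f(v)$. Add its edges. Now (\ref{eq:congruence}), (K1), and (K3) hold, and $G$ is still induced.

By (\ref{eq:congruence}), $d(u)+d(v)$ determines $\eta(u)+\eta(v)$ modulo $3^p$. Adding $\eta(u)$ and $\eta(v)$ in base $3$ involves no carries, so we get the sums of corresponding digits. Together with $\sigma(u)\triangle\sigma(v)$, these give $\alpha_u+\alpha_v$, which is nonzero, and
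$$\alpha_u^3+\alpha_v^3=(\alpha_u+\alpha_v)^3+\alpha_u\alpha_v(\alpha_u+\alpha_v).$$
So we know the sum and product of $\alpha_u$ and $\alpha_v$, and (K4) follows.
\end{proof}

To complete $K$, color these edges black, fix a vertex $g\in W$, and add
\begin{itemize}
\item one red edge from $g$ to each other vertex of $W$,
\item $t2^{i-1}$ red edges from $g$ to $h_i$, for each $i\in[r_1]$, and
\item $2^{i-1}$ blue edges from $g$ to $h_{r_1+i}$, for each $i\in[r_2]$.
\end{itemize}
There are $t2^{r_1}-1$ red edges and $2^{r_2}-1$ blue edges. So $\widetilde K$ is a simple $2$-connected graph with exactly $n$ vertices, and it has $G$ as an induced subgraph. We call $\widetilde K$ a \emph{marked extension} of $G$.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, every simple graph $G$ with at most $n-n^{11/12}$ vertices is an induced subgraph of a $T$-unique simple graph with $n$ vertices. Specifically, every marked extension of $G$ is $T$-unique.
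\end{theorem}

\begin{corollary}\label{cor:count}
For all sufficiently large $n$, there are at least $2^{\binom n2-2n^{23/12}}$ isomorphism classes of $T$-unique simple graphs on $n$ vertices.
\end{corollary}

\begin{proof}
Let $n'=\lfloor n-n^{11/12}\rfloor$. Distinct simple graphs on $[n']$ extend to distinct $T$-unique graphs on $[n]$, so there are at least $2^{\binom{n'}2}/n!$ classes. Now use $\binom n2-\binom{n'}2\leq n^{23/12}+n$ and $n!\leq n^n$.
\end{proof}

The proof of Theorem \ref{thm:main} has two parts, linked by the following notion. The \emph{type} of a cut in a colored graph is the triple that lists its numbers of black, red, and blue edges. A cut is \emph{small} if its size is at most $B$. A \emph{mate} of $K$ is a colored graph that has $N$ vertices, the same number of edges of each color as $K$, and the same number of small cuts of each type as $K$. Theorem \ref{thm:cuts} shows that any graph with the Tutte polynomial of $\widetilde K$ gives a mate of $K$. Theorem \ref{thm:mate} shows that $K$ is its only mate.

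Both parts use the following observation:
\begin{equation}\label{eq:mincut}
\text{every cut of $K$ has at least $2\lambda$ black edges.}
\end{equation}
Indeed, let $U$ be the side that does not contain $g$. By (K1), the number of black edges in the cut is at least $|U|$ and at least $|U|(2\lambda+1-|U|)$, and one of these is at least $2\lambda$.

\section{Small Cuts from the Tutte Polynomial}\label{sec:cuts}

Replacing an edge by a path has the effect of changing its weight in the multivariate Tutte polynomial. This device is standard; see \cite{JVW,Sokal}. Here the weights are $\qi a$ and $\qi b$, which are polynomials in $x$ and so are far from being independent variables. The next lemma says that they nevertheless satisfy no relation that has low degree in $x$ and integer coefficients of moderate size. No bound is placed on the degree of the relation in $\qi a$ or $\qi b$. The method, applying complex analysis to polynomials with restricted coefficients, is in the spirit of \cite{BEK}. Let $\|F\|$ be the sum of the absolute values of the coefficients of $F$.

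\begin{lemma}\label{lem:independent}
Let $k$, $a$, and $b$ be any positive integers, and let $F\in\mathbb Z[x,u,v]$ be nonzero, with degree at most $k$ in $x$. If
$$a\geq2k+2\qquad\text{and}\qquad b\geq26\,a\log_2\bigl(8a^{k+1}\|F\|\bigr),$$
then $F(x,\qi a,\qi b)$ is not the zero polynomial.
\end{lemma}

\begin{proof}
Assume that it is zero. After dividing $F$ by a power of $v$, we may assume that $F(x,u,0)\neq0$. Write $F(x,u,0)=u^iF_1(x,u)$, where $f(x)=F_1(x,0)$ is nonzero, and let $\Phi(x)=F_1(x,\qi a)$. If $\zeta^b=1$ and $\zeta^a\neq1$, then $\qi b$ vanishes at $\zeta$ and $\qi a$ does not, so $\Phi(\zeta)=0$.

Let $j=\deg f$, so $j\leq k$. There are distinct $a$th roots of unity $\xi_0,\ldots,\xi_j$ with nonpositive real parts. By Lagrange interpolation, the leading coefficient of $f$, which is a nonzero integer, equals
$$\sum_{l=0}^j\frac{f(\xi_l)}{\prod_{l'\neq l}(\xi_l-\xi_{l'})}.$$
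Distinct $a$th roots of unity are at least $1/a$ apart, and $j+1\leq a$. So one of the $\xi_l$, say $\xi$, satisfies $|f(\xi)|\geq a^{-k-1}$. Since $\qi a$ vanishes at $\xi$, we have $\Phi(\xi)=f(\xi)$.

On the disk $|x-\xi|\leq1/(4a)$, we have $|x^a-1|\leq e^{1/4}-1<1$ and $|x-1|\geq\sqrt2-1/4>1$, so $|\qi a|\leq1$. Also $|x|^k\leq2$ there, so $|\Phi(x)|\leq2\|F\|$. By Jensen's formula, $\Phi$ has at most $\log_2(2a^{k+1}\|F\|)$ zeros in the disk $|x-\xi|\leq1/(8a)$.

This smaller disk contains an arc of the unit circle of length $1/(4a)$. So it contains at least $b/(8\pi a)-1$ of the $b$th roots of unity. Its only $a$th root of unity is $\xi$, so $\Phi$ has at least $b/(8\pi a)-2$ zeros in it. Since $8\pi<26$, this contradicts the upper bound.
\end{proof}

We return to the parameters of Section \ref{sec:construction}. Let $J$ be a colored graph with $N$ vertices, and let $\ell_e$ be $1$, $a$, or $b$ according as the edge $e$ is black, red, or blue. Let $q=(x-1)(y-1)$. An edge \emph{crosses} a partition $\pi$ of $V(J)$ if its ends are in different blocks. Write $|\pi|$ for the number of blocks, and define
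\begin{equation}\label{eq:Z}
Z(J)=\sum_\pi\ \prod_{i=1}^{|\pi|-1}(q-i)\prod_{e\text{ crosses }\pi}\frac{\qi{\ell_e}}{\qi{\ell_e}+y-1},
\end{equation}
where the sum is over all partitions of $V(J)$.

\begin{lemma}\label{lem:Z}
We have $(y-1)^{N-1}T(\widetilde J;x,y)=Z(J)\prod_{e\in E(J)}(\qi{\ell_e}+y-1)$.
\end{lemma}

\begin{proof}
Group the subsets of $E(\widetilde J)$ by the set $A$ of edges of $J$ whose paths they contain entirely. Let $\kappa(A)$ be the number of components of $(V(J),A)$. Since $\sum_{i\geq1}\binom{\ell}{i}(x-1)^{i-1}=\qi\ell$, we get
$$T(\widetilde J;x,y)=\sum_{A\subseteq E(J)}(x-1)^{\kappa(A)-1}(y-1)^{|A|-N+\kappa(A)}\prod_{e\notin A}\qi{\ell_e}.$$
So the left side in the lemma is $\sum_Aq^{\kappa(A)-1}(y-1)^{|A|}\prod_{e\notin A}\qi{\ell_e}$. Now $q^{\kappa(A)-1}$ is the sum of $\prod_{i=1}^{|\pi|-1}(q-i)$ over the partitions $\pi$ that no edge of $A$ crosses. Substitute this and sum over $A$ first. Each crossing edge contributes the factor $\qi{\ell_e}$, and each other edge contributes $\qi{\ell_e}+y-1$.
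\end{proof}

\begin{theorem}\label{thm:cuts}
Let $H$ be a graph with no isolated vertices that has the same Tutte polynomial as $\widetilde K$. Then $H$ is simple and $2$-connected, and $M(H)\cong M(\widetilde{K'})$ for some mate $K'$ of $K$.
\end{theorem}

\begin{proof}
By (\ref{eq:mincut}), $K$ is $3$-edge-connected, so the series classes of $M(\widetilde K)$ are the black edges, taken singly, and the paths that replace the red and blue edges. By Section \ref{sec:background}, $M(H)$ is simple and connected, and it has the same rank and the same sizes of series classes as $M(\widetilde K)$. In particular, $H$ is simple and $2$-connected.

Contract all but one edge in each series class of $M(H)$. Color the remaining edge black, red, or blue according as the class has size $1$, $a$, or $b$, and call the result $K'$. Since $M(H)$ is obtained from $M(K')$ by series extensions, $M(H)\cong M(\widetilde{K'})$. The matroid $M(K')$ is connected, and no two black edges are parallel since $H$ is simple, so $K'$ is a colored graph. It has as many edges of each color as $K$, and comparing ranks shows that it has $N$ vertices. By Lemma \ref{lem:Z}, $Z(K')=Z(K)$.

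Say that a partition has \emph{shape} $(j,c_0,c_1,c_2)$ if it has $j+1$ blocks and is crossed by $c_0$ black, $c_1$ red, and $c_2$ blue edges. The \emph{order} of the partition, or of its shape, is $\omega=c_0+c_1+c_2-j$. Its term in (\ref{eq:Z}) depends only on its shape. As a Laurent series in $y^{-1}$ over $\mathbb Z[x]$, this term is
\begin{equation}\label{eq:leading}
(x-1)^j\qi a^{c_1}\qi b^{c_2}\,y^{-\omega}+(\text{lower powers of }y).
\end{equation}
The partition with one block contributes $1$.

We first show that $K'$ is $2\lambda$-edge-connected. By (\ref{eq:mincut}), a partition of $V(K)$ with $j+1\geq2$ blocks has order at least $(j+1)\lambda-j\geq2\lambda-1$. Let $\omega_0$ be the least order of a partition of $V(K')$ with at least two blocks. By (\ref{eq:leading}), the coefficient of $y^{-\omega_0}$ in $Z(K')-1$ is positive at $x=2$. Since $Z(K')=Z(K)$, we get $\omega_0\geq2\lambda-1$. So every cut of $K'$ has size at least $2\lambda$.

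Therefore each of $K$ and $K'$ has $\lambda$ edge-disjoint spanning trees. We use them to bound the number of partitions of order at most $B$, as Karger \cite{Karger} did for cuts. Such a partition is crossed by at most $B+n\leq k\lambda$ edges, and so by at most $k$ edges of one of the trees. Deleting those edges splits the tree into at most $k+1$ pieces, and each block is a union of pieces. Hence the partition has $j\leq k$, and each graph has at most $\lambda n^k(k+1)^{k+1}$ such partitions.

For each shape, let $\delta(j,c_0,c_1,c_2)$ be the number of partitions of that shape in $K$ minus the number in $K'$. Assume that $\delta$ is nonzero on some shape of order at most $B$, and let $\omega$ be the least order of such a shape. Let
$$F(x,u,v)=\sum\delta(j,c_0,c_1,c_2)\,(x-1)^ju^{c_1}v^{c_2},$$
summed over the shapes of order $\omega$. Such a shape is determined by $(j,c_1,c_2)$, so $F\neq0$. By (\ref{eq:leading}) and the choice of $\omega$, the coefficient of $y^{-\omega}$ in $Z(K)-Z(K')$ is $F(x,\qi a,\qi b)$, so this polynomial is zero. However, $F$ has degree at most $k$ in $x$, and $\|F\|\leq2^{k+1}\lambda n^k(k+1)^{k+1}$. So
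$$26\,a\log_2\bigl(8a^{k+1}\|F\|\bigr)=O(k^2\log n)=O(n^{0.18}\log n),$$
which is less than $b$. This contradicts Lemma \ref{lem:independent}. Thus $\delta$ vanishes on all shapes of order at most $B$. The shapes with $j=1$ show that $K'$ is a mate of $K$.
\end{proof}

\section{Reconstruction from Small Cuts}\label{sec:reconstruct}

Fix a mate $K'$ of $K$. We locate the counterparts of $W$, $R$, and $V$ in $K'$, in that order. For a set $U$ of vertices in either graph, let $\partial(U)$ be the number of black edges with exactly one end in $U$, and let $e(U)$ be the number with both ends in $U$. Each graph has fewer than $n$ edges that are red or blue, so a cut with at most $B-n$ black edges is small. In particular, all stars are small. So every star of $K'$ has the type of a small cut of $K$, and by (\ref{eq:mincut}) every vertex of $K'$ has degree at least $2\lambda$.

\begin{lemma}\label{lem:W}
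The graph $K'$ has a set $W'$ of $t$ universal vertices such that one vertex $g'\in W'$ is on all red and blue edges, and every other vertex of $W'$ is on exactly one red edge and no blue edge.
\end{lemma}

\begin{proof}
Suppose that a cut has universal vertices $w$ and $w'$ on opposite sides. Exactly $N-1$ of its black edges meet $\{w,w'\}$. If the side containing $w$ has a second universal vertex and the other side is not $\{w'\}$, then the cut has a further black edge.

Call a cut \emph{odd} if it has an odd number of red edges, and \emph{tight} if it is odd and has exactly $N-1$ black edges. Call a vertex odd if its star is odd. The number of odd vertices is even, and a cut is odd if and only if each side contains an odd number of them. So if all odd vertices are universal, then every odd cut has at least $N-1$ black edges. If, in addition, there are at least four odd vertices, then the tight cuts are exactly their stars. The odd vertices of $K$ are those of $W$, so both conclusions hold for $K$. Tight cuts are small, so $K'$ has exactly $t$ of them.

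Let $W'$ be the set of odd vertices of $K'$. It is nonempty since $K'$ has odd cuts. The star of a vertex of $W'$ has the type of an odd cut of $K$, so it has at least $N-1$ black edges, and the vertex is universal. Suppose that $|W'|=2$. Then the tight cuts are the cuts that separate the two vertices of $W'$ and split no component of the black subgraph of $K'-W'$. Their number is a power of $2$, but $t=6k$ is not. So $|W'|\geq4$, and the tight cuts of $K'$ are the stars of the vertices of $W'$. Hence $|W'|=t$, and these stars have the same multiset of types as the stars of the vertices of $W$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:smallside}
Let $U$ be a set of vertices of $K-W$, or of $K'-W'$. If $\partial(U)\leq B$, then $|U|\leq k$, and so $\partial(U)\geq\sum_{u\in U}d(u)-k^2$.
\end{lemma}

\begin{proof}
The universal vertices give $t|U|\leq B$, so $|U|\leq\lambda$ by (\ref{eq:params}). Each vertex of $U$ is then on at least $\lambda$ black edges that leave $U$. So $\lambda|U|\leq B$, which gives $|U|\leq k$.
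\end{proof}

\begin{lemma}\label{lem:hubs}
There are distinct vertices $h'_1,\ldots,h'_r$ of $K'-W'$ such that $h'_i$ is on the same numbers of red and blue edges as $h_i$. No other vertex of $K'-W'$ is on a red or blue edge.
\end{lemma}

\begin{proof}
Consider a small cut of $K$ that has a red or blue edge, and let $U$ be the side not containing $g$. If $U$ meets $W$, then $\partial(U)\geq N-1$. Otherwise $U$ contains a hub, so $\partial(U)\geq0.43n$ by (K2) and Lemma \ref{lem:smallside}. It follows that each vertex of $K'$ that is on a red or blue edge has degree at least $0.43n$.

For $i\in[r]$, take a cut of $K'$ that has the type of the star of $h_i$, and let $U$ be the side not containing $g'$. Then $\partial(U)\leq0.56n<N-1$, so $U$ avoids $W'$. By Lemma \ref{lem:smallside}, $U$ has at most one vertex of degree at least $0.43n$. The red and blue edges of the cut are all those that meet $U$, so they are the red and blue edges at a single vertex $h'_i$. Distinct hubs of $K$ differ in their numbers of red or blue edges, so the vertices $h'_i$ are distinct. Together with $W'-g'$, they account for all red and blue edges.
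\end{proof}

\begin{theorem}\label{thm:mate}
Every mate of $K$ is isomorphic to $K$ as a colored graph.
\end{theorem}

\begin{proof}
Using Lemmas \ref{lem:W} and \ref{lem:hubs}, identify $W'$ with $W$, $g'$ with $g$, and each $h'_i$ with $h_i$. The two graphs now have the same red and blue edges. Let $V'$ be the set of remaining vertices of $K'$, and for $v\in V'$ let $\sigma(v)$ be its set of neighbors in $R$. Below, $U$ denotes a subset of $V$ when we work in $K$ and a subset of $V'$ when we work in $K'$.

Let $X$ be the side of a cut that does not contain $g$. The number of red edges in the cut is
$$|X\cap W|+t\sum_{i\leq r_1,\ h_i\in X}2^{i-1},$$
and $|X\cap W|<t$. The number of blue edges similarly encodes the other hubs in $X$. So the type of the cut determines $|X\cap W|$ and $X\cap R$. Therefore, for each $S\subseteq R$ and $c\leq B-n$, the number of sets $U$ with $\partial(S\cup U)=c$ is the same in both graphs.

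We have $\partial(S\cup U)=\partial(S)+\Delta_S(U)$, where
\begin{equation}\label{eq:Delta}
\Delta_S(U)=\sum_{u\in U}\bigl(d(u)-2|\sigma(u)\cap S|\bigr)-2e(U).
\end{equation}
Note that $\partial(S)\leq rn$. So if $\Delta_S(U)\leq3n$, then $\partial(S\cup U)\leq B-n$, and Lemma \ref{lem:smallside} gives $|U|\leq k$. In that case, by (\ref{eq:params}),
\begin{equation}\label{eq:approx}
\sum_{u\in U}d(u)\leq\Delta_S(U)+2rk+k^2\leq\Delta_S(U)+\lambda.
\end{equation}
It follows that $\Delta_S(U)>0$ for every nonempty $U$. So $\partial(S)$ is the least value of $\partial(S\cup U)$, and hence is the same in both graphs. The cases $|S|\leq2$ show that the graphs agree on edges between hubs. We also obtain the following statement.
\begin{itemize}
\item[$(*)$] For each $S\subseteq R$ and $c\leq3n$, the number of sets $U$ with $\Delta_S(U)=c$ is the same in $K$ and $K'$.
\end{itemize}

We prove two assertions by induction on $L$, where $L$ runs through $0,s,2s,\ldots$ up to the first multiple of $s$ that is at least $2n$.
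\begin{itemize}
\item[(a)] There is a bijection that preserves $d$ and $\sigma$ from the vertices of $V$ of degree at most $L+s/2$ onto the vertices of $V'$ of degree at most $L+s/2$.
\item[(b)] This bijection preserves $e(\{u,v\})$ whenever $d(u)+d(v)\leq L$.
\end{itemize}
By (K4), no two vertices of $V$ share both $d$ and $\sigma$. So the bijection in (a) is unique, and it extends those for smaller $L$. For the last value of $L$, assertions (a) and (b) complete the required isomorphism. For $L=0$, they hold because no vertex has degree at most $s/2$.

Let $L\geq s$ and assume both assertions for $L-s$. Call the vertices of $V$ and $V'$ of degree at most $L-s/2$ \emph{known}, and identify them by the bijection. Let $I$ be the interval $(L-s/2,L+s/2]$. Suppose that, in either graph, $|U|\geq2$ and $\Delta_S(U)\in I$. All degrees are at least $2\lambda$. So by (\ref{eq:approx}), the degrees in any proper subset of $U$ sum to at most
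$$L+s/2-\lambda\leq L-s.$$
Hence all vertices of $U$ are known. If $|U|\geq3$, then the inductive hypothesis (b) applies to every pair in $U$, so $\Delta_S(U)$ is the same in both graphs. Thus, for each $c\in I$, the sets with at least three elements contribute equally to the two counts in $(*)$.

Now let $u$ and $v$ be distinct known vertices. By (K3), $d(u)+d(v)\equiv2s\pmod{3s}$. By (\ref{eq:Delta}),
$$0\leq d(u)+d(v)-\Delta_S(\{u,v\})\leq4r+2<s/2.$$
So $\Delta_S(\{u,v\})\in I$ if and only if $d(u)+d(v)=L$. Let $\Pi$ be the set of pairs of known vertices with this degree sum; it is the same for both graphs. We have shown the following.
\begin{itemize}
\item[$(**)$] For each $S\subseteq R$, the multiset of values in $I$ that $\Delta_S$ takes on singletons and on members of $\Pi$ is the same in $K$ and $K'$.
\end{itemize}
It remains to match the vertices with degree in $I$ and to prove (b) for the pairs in $\Pi$.

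First assume that $L\equiv s\pmod{3s}$. Then $\Pi$ is empty. By $(**)$ with $S=\varnothing$, the sets $V$ and $V'$ have the same multiset of degrees in $I$, and by (K3) all of these degrees are $L$. If $\Delta_S(\{v\})=L-2|S|$, then $L-2r\leq d(v)\leq L$, so $d(v)=L$ and $S\subseteq\sigma(v)$. The converse is clear. So by $(**)$, for each $S$, the sets $V$ and $V'$ have equally many vertices $v$ with $d(v)=L$ and $S\subseteq\sigma(v)$. By inclusion-exclusion, the same is true with $S=\sigma(v)$. This proves (a).

Now assume that $L\not\equiv s\pmod{3s}$. By (K3), no vertex of $V$ has degree in $I$. Comparing the sizes of the multisets in $(**)$ for $S=\varnothing$ shows that no vertex of $V'$ does either, so (a) holds. Also, if $\Delta_S(\{v\})\in I$, then $d(v)>L+s/2$, and so $\Delta_S(\{v\})>L$. Therefore the values in $(**)$ that are at most $L$ are exactly those that come from $\Pi$. Sum $(-1)^{(L-c)/2}$ over these values $c$. By (\ref{eq:Delta}), we find that
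$$\sum_{\{u,v\}\in\Pi}(-1)^{e(\{u,v\})}\,(-1)^{|(\sigma(u)\triangle\sigma(v))\cap S|}$$
is the same in both graphs, for every $S\subseteq R$. By (K4), the sets $\sigma(u)\triangle\sigma(v)$ with $\{u,v\}\in\Pi$ are distinct. The functions $S\mapsto(-1)^{|D\cap S|}$, for $D\subseteq R$, are linearly independent. So each coefficient $(-1)^{e(\{u,v\})}$ is the same in both graphs, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ have no isolated vertices and the same Tutte polynomial as $\widetilde K$. By Theorems \ref{thm:cuts} and \ref{thm:mate}, $H$ is simple and $2$-connected, and $M(H)\cong M(\widetilde K)$. By Whitney's theorem, it suffices to show that every twist of $\widetilde K$ is isomorphic to $\widetilde K$.

Consider a twist at vertices $u$ and $v$. The black subgraph of $K$ is $3$-connected, since it has $t\geq3$ universal vertices. So one of the two subgraphs in the twist contains all of $V(K)-\{u,v\}$. In the other, each vertex besides $u$ and $v$ is on exactly two edges. Since $\widetilde K$ is $2$-connected, that subgraph is a union of internally disjoint paths from $u$ to $v$. It has an automorphism that interchanges $u$ and $v$, so the twist yields a graph isomorphic to $\widetilde K$.
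\end{proof}

\section{The $\G$-Invariant of a Random Graph}\label{sec:G}

The $\G$-invariant sees chains of flats, whereas we extracted only single cuts from the Tutte polynomial. With chains, the vertices of highest degree in a typical graph can do the work of the hubs, and nothing needs to be added to the graph. Labeling vertices by their adjacencies to those of highest degree is the idea of Babai, Erd\H{o}s, and Selkow \cite{BES}.

\begin{theorem}\label{thm:G}
For almost all graphs $G$, every matroid $M$ with $\G(M)=\G(M(G))$ is isomorphic to $M(G)$.
\end{theorem}

We first show that $M$ is graphic, and then identify the graph. Let $m=\lceil5\log_2n\rceil$. For a simple graph with $n$ vertices and degrees $d_1\geq\cdots\geq d_n$, let $D=\{z_1,\ldots,z_m\}$ consist of vertices with degrees $d_1,\ldots,d_m$. For $u\notin D$, let $\tau(u)\in\mathbb Z^m$ be the $0,1$-vector that records which $z_i$ are adjacent to $u$.

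\begin{lemma}\label{lem:random}
Almost all graphs $G$ have the following properties:
\begin{itemize}
\item[\emph{(R1)}] all degrees are $(1/2+o(1))n$, and there are at most $n^3/40$ triangles,
\item[\emph{(R2)}] fewer than $n/3$ vertices have degree less than $n-d_1$,
\item[\emph{(R3)}] $d_i-d_{i+1}\geq n^{1/3}$ for all $i\in[m]$, and
\item[\emph{(R4)}] the sums $\tau(u)+\tau(v)$, over the $2$-element sets $\{u,v\}$ that avoid $D$, are distinct.
\end{itemize}
\end{lemma}

\begin{proof}
By Chebyshev's inequality, almost all graphs have $(1/48+o(1))n^3$ triangles. With Theorem \ref{thm:degrees}, this gives (R1) and (R3). The expected number of vertices of degree below $n/2-\frac12\sqrt{n\log n}$ is $o(n)$, so Markov's inequality and Theorem \ref{thm:degrees} give (R2).

For (R4), fix two distinct pairs of vertices, with union $Q$. Let $D_Q$ consist of the $m$ vertices of highest degree in $G-Q$, with ties broken by label. This set is independent of the edges that meet $Q$. Some vertex is in just one of the two pairs. So the probability that each vertex of $D_Q$ has equally many neighbors in the two pairs is at most $2^{-m}\leq n^{-5}$. There are fewer than $n^4$ choices of the two pairs, so for almost all graphs this happens for none of them. If (R3) holds and $Q$ avoids $D$, then $D_Q=D$, so (R4) follows.
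\end{proof}

From now on $n$ is large. In a matroid on $E$, a \emph{descent} of length $j$ is a chain of flats $E=X_0\supset X_1\supset\cdots\supset X_j$ in which $X_i$ has corank $i$ and $|X_{i-1}-X_i|\leq0.6n$ for all $i\in[j]$. Its \emph{profile} is the sequence of sizes $|X_{i-1}-X_i|$. By Theorem \ref{thm:BK}, the $\G$-invariant determines the multiset of profiles of descents of each length.

\begin{lemma}\label{lem:descent}
Let $G$ be a simple graph with $n$ vertices that satisfies \emph{(R1)}.
\begin{itemize}
\item[\emph{(i)}] For $j\leq m+2$, the descents of length $j$ in $M(G)$ correspond bijectively to the sequences $(v_1,\ldots,v_j)$ of distinct vertices, by $X_i=E(G-\{v_1,\ldots,v_i\})$.
\item[\emph{(ii)}] Exactly $\binom n2$ flats of $M(G)$ have corank $2$ and omit at most $1.2n$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q$ be a set of at most $m+2$ vertices. The minimum degree $\delta$ of $G-Q$ is $(1/2+o(1))n$. We claim that each cut of $G-Q$ that is not a star has size more than $0.99n$. If the smaller side has $i$ vertices and $2\leq i\leq\delta-2$, then the size is at least $i(\delta-i)\geq2(\delta-2)>0.99n$. So in a counterexample, both sides have $(1/2+o(1))n$ vertices and only $O(n)$ edges join them. By the degree condition, each side then lacks only $o(n^2)$ of its possible edges. This gives $(1/24+o(1))n^3$ triangles within the sides, contrary to (R1).

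So each such graph $G-Q$ is connected, and its cuts of size at most $0.6n$ are its stars. Part (i) follows by induction on $j$.

A flat of corank $2$ corresponds to a partition of $V(G)$ into three blocks that induce connected subgraphs. If two blocks are not singletons, then more than $(0.99+0.99+0.49)n/2>1.2n$ edges cross the partition. So the flats in (ii) are the sets $E(G-\{u,v\})$.
\end{proof}

The end of the next proof is the argument behind Sachs's characterization of graphic matroids \cite{Sachs}.

\begin{lemma}\label{lem:graphic}
Let $G$ satisfy \emph{(R1)} and \emph{(R2)}, and let $\G(M)=\G(M(G))$. Then $M=M(G')$ for a simple graph $G'$ that has the same degree sequence as $G$ and satisfies \emph{(R1)}.
\end{lemma}

\begin{proof}
Let $E$ be the ground set of $M$, so $|E|=|E(G)|$ and $\rk(M)=n-1$. The descents of length $1$ show that $M$ has exactly $n$ cocircuits $C_1,\ldots,C_n$ of size at most $0.6n$, and that their sizes are the degrees of $G$.

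There are $n(n-1)$ descents of length $2$ in $M$, and both entries of each profile are $(1/2+o(1))n$. Each ends in a flat $Y$ of corank $2$ with $|E-Y|\leq1.2n$. By Theorem \ref{thm:BK} and Lemma \ref{lem:descent}, there are $\binom n2$ such flats. The sets $X-Y$, for the hyperplanes $X$ that contain $Y$, are disjoint. So at most two descents end in each $Y$, and hence exactly two do. Thus $E-Y=C_i\cup C_j$ for a pair $\{i,j\}$. Distinct flats give distinct pairs, so every pair occurs. The profiles of length $2$ are therefore $(|C_i|,|C_j-C_i|)$, over all ordered pairs with $i\neq j$.

It follows that the multiset of pairs $(|C_i|,|C_i\cup C_j|)$ is the same as for the stars of $G$. So is the multiset of pairs $(|C_i|,|C_j|)$. Since $|C_i\cap C_j|=|C_i|+|C_j|-|C_i\cup C_j|$, these multisets determine the sum of the numbers $|C_i\cap C_j|$ and the sum of their squares. Evaluating in $G$ gives
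$$\sum_{i<j}|C_i\cap C_j|=\sum_{i<j}|C_i\cap C_j|^2=|E|.$$
In particular, $|C_i\cap C_j|\leq1$. Let $\mu(e)$ be the number of sets $C_i$ that contain $e$. Then $\sum_e\mu(e)=2|E|$ and $\sum_e\mu(e)(\mu(e)-1)=2|E|$, so $\sum_e(\mu(e)-2)^2=0$. Hence there is a simple graph $G'$ on $[n]$, with edge set $E$, in which $C_i$ is the set of edges at $i$. It has the degree sequence of $G$.

If $G'$ were disconnected, some component would avoid a given vertex of degree $d_1$. That component would have more than $n/3$ vertices, all of degree less than $n-d_1$, contrary to (R2). So $G'$ is connected.

A circuit and a cocircuit cannot share exactly one element, and every nonempty forest has a leaf. So the forests of $G'$ are independent in $M$. Now let $U$ be the vertex set of a cycle of $G'$. Since $G'$ is connected, we can enlarge $U$ to $[n]$ one vertex at a time, gaining at least one induced edge at each step. The edge set of an induced subgraph is an intersection of hyperplanes $E-C_i$, so it is a flat of $M$. This chain of flats shows that the cycle has rank at most $(n-1)-(n-|U|)=|U|-1$, so it is dependent in $M$. Thus $M=M(G')$. Finally, $G$ and $G'$ have the same Tutte polynomial, and so the same number of triangles.
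\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
Let $G$ satisfy (R1)--(R4), and let $G'$ be as in Lemma \ref{lem:graphic}. We show that $G'\cong G$. Each graph has a unique vertex of degree $d_i$ for each $i\in[m]$; we call it $z_i$ in both. By Lemma \ref{lem:descent}, the sequences $(v_1,\ldots,v_j)$ of distinct vertices with $j\leq m+2$ give the same multiset of profiles in the two graphs. The $i$th entry of the profile is the degree of $v_i$ minus its number of neighbors among $v_1,\ldots,v_{i-1}$. This is within $m+1$ of the degree. So by (R3), the entry shows whether $v_i$ is in $D$ and, if so, which vertex of $D$ it is.

The sequences $(z_i,z_j)$ now show that $G$ and $G'$ induce the same graph on $D$. Given that graph, the profile of $(u,z_1,\ldots,z_m)$, for $u\notin D$, yields $\deg(u)$ and $\tau(u)$. So there is a bijection between the vertices outside $D$ in the two graphs that preserves degrees and $\tau$. Identify these vertices by the bijection; then (R4) holds in both graphs.

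Finally, let $u,v\notin D$ be distinct. The last $m$ entries of the profile of $(u,v,z_1,\ldots,z_m)$ yield $\tau(u)+\tau(v)$, which by (R4) identifies $\{u,v\}$. The first two entries sum to $\deg(u)+\deg(v)-1$ if $u$ and $v$ are adjacent, and to $\deg(u)+\deg(v)$ otherwise. So $u$ and $v$ are adjacent in $G$ if and only if they are adjacent in $G'$.
\end{proof}

Since the configuration determines the $\G$-invariant, our results for simple graphs on $n$ vertices can be summarized as follows:
\begin{enumerate}
\item[(1)] the Tutte polynomial determines $2^{(1-o(1))\binom n2}$ of them among all graphs with no isolated vertices,
\item[(2)] the $\G$-invariant determines the cycle matroids of almost all of them among all matroids, and
\item[(3)] the configuration does the same among all matroids with no coloops.
\end{enumerate}
Whether the count in (1) can be raised to almost all graphs remains open.

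\end{document}
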